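\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\smax}{\overline{s}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Price of Strategy-Proofness in\\ Matching with Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how stable a strategy-proof matching mechanism can be when hospitals pay wages from fixed budgets.
Suppose that there are $n$ doctors and that no wage exceeds a fraction $\smax$ of a budget.
Kawase and Iwasaki gave a strategy-proof mechanism under which no hospital can improve its utility by a factor of more than $\lceil(1+\ln(n-1))/(1-\smax)\rceil$, and they left the lower bound open.
We prove that, for each fixed $\smax\in(1/2,1)$, the best factor over all strategy-proof mechanisms is $(\ln n-\ln\ln n)/(1-\smax)$, up to an additive constant.
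For $\smax\le1/2$, we obtain the same answer within their deferred acceptance framework, and a lower bound of $2$ for arbitrary strategy-proof mechanisms.
When incentives are ignored, we show that their factor $1/(1-\smax)$ is optimal for every $\smax\in(0,1)$; this was known for $\smax>1/2$.
For utilities proportional to wages, we determine the best strategy-proof factor to within an additive $1$.
\end{abstract}

\section{Introduction}

This paper concerns one-to-many matching markets in which a hospital is limited by its total wage bill instead of by a number of positions.
The same constraint appears when a department funds students from a grant, or when families of different sizes share a housing quota.
We use the language of doctors and hospitals throughout.

Budgets can destroy stability \citep{MR86}, and several remedies have been studied.
\citet{Abi16} and \citet{IHZSY19} consider weaker notions than coalitional stability.
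\citet{KI17} let hospitals overspend.
\citet{KI18} keep the budgets exact and, following \citet{Ark09}, ask for an \emph{$\alpha$-stable} matching, in which no hospital can multiply its utility by more than $\alpha$ with the help of willing doctors.

We work in this last model.
Let $n$ be the number of doctors and $\smax$ the largest ratio of a wage to a budget.
\citet{KI18} find a $\frac1{1-\smax}$-stable matching in every market and show that this is optimal when $\smax>1/2$.
That mechanism can be manipulated by doctors, and their strategy-proof mechanism loses a further factor of about $\ln n$.
They give no lower bound for $\smax\le1/2$, and they list the lower bounds for strategy-proof mechanisms as open.
Their sequel \citep{KI19} treats submodular utilities and several simultaneous constraints.
We know of no later work that fills either gap.

We make three contributions, which Table~\ref{tab} compares with the earlier bounds.
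First, we show that $\frac1{1-\smax}$ is optimal for every $\smax\in(0,1)$.

Second, and mainly, we determine the cost of strategy-proofness.
Let $\gamma=\gamma(n,\smax)$ be the positive solution of
\begin{equation}\label{eq:gamma}
\gamma\, e^{(1-\smax)\gamma}=en .
\end{equation}
For fixed $\smax<1$ we have $\gamma=\frac{\ln n-\ln\ln n}{1-\smax}+O(1)$.
A refinement of the mechanism of Kawase and Iwasaki is strategy-proof and $\gamma$-stable.
Conversely, if $\smax>1/2$, a strategy-proof mechanism of any kind can guarantee $\alpha$-stability only if $\alpha e^{(1-\smax)\alpha}\ge n/180$.
Hence $\gamma$ is optimal up to an additive $7/(1-\smax)$.
For $\smax\le1/2$ our answer is incomplete.
We prove a matching lower bound for the choice functions of their framework, but only the bound $2$ for arbitrary strategy-proof mechanisms.

Third, for proportional utilities, we prove that strategy-proofness forces a ratio of at least $\frac1{1-\smax}-1$.
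Thus the constant $1.62$, which \citet{KI18} achieve there with a manipulable mechanism, has no strategy-proof counterpart.

\begin{table}[t]
\centering
\caption{Upper bounds (UB) and lower bounds (LB) on the stability ratio, for fixed $\smax<1$.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}\hline
Setting & Bound & \citet{KI18} & This paper\\\hline
Additive, & UB & $\frac1{1-\smax}$ & \\
any mechanism & LB & $\frac1{1-\smax}$ if $\smax>\frac12$ & $\frac1{1-\smax}$ for all $\smax$ (Thm.~\ref{thm:exist})\\\hline
Additive, & UB & $\bigl\lceil\frac{1+\ln(n-1)}{1-\smax}\bigr\rceil$ & $\gamma$ (Thm.~\ref{thm:upper})\\
strategy-proof & LB & open & $\gamma-\frac7{1-\smax}$ if $\smax>\frac12$ (Thm.~\ref{thm:main})\\
 & & & $2$ if $\smax\le\frac12$ (Thm.~\ref{thm:two})\\\hline
Proportional, & UB & $\frac1{1-\smax}$ & \\
strategy-proof & LB & open & $\frac1{1-\smax}-1$ (Thm.~\ref{thm:prop})\\\hline
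\end{tabular}
\end{table}

We end this section with the sources of our methods.
For exact stability, \citet{HM05} and \citet{HKW21} show that forms of size-monotonicity are necessary for strategy-proofness.
Arguments that shorten one preference list at a time are also classical \citep[e.g.,][]{AB94}, and we use this technique.
Those theorems do not apply here, however.
Exact stability leaves at most one strategy-proof mechanism \citep{HK17}, whereas an $\alpha$-stable mechanism may pick each hospital's doctors according to the entire profile.
Our main step, Lemma~\ref{lem:key}, recovers the inequalities that size-monotonicity would give without assuming that any choice function exists.
The transversal matroid in our upper bound is adapted from \citet{KI18}.
So is the idea of chaining auxiliary hospitals so that each rejection brings a new applicant.
For a different problem, the approximation of budget-additive valuations by gross substitutes, \citet{DFFP21} prove a gap of $\Theta(\log n/\log\log n)$ on $n$ items.

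\section{Model}

A market consists of a set $D$ of $n$ doctors, a finite set $H$ of hospitals, and a finite set $X$ of contracts.
A contract $x$ joins one doctor to one hospital and has a size $s(x)\in[0,1]$ and a utility $u(x)\ge0$.
Both functions extend additively to sets.
We write $X_h$ for the contracts of hospital $h$ and assume $\smax=\max_{x\in X}s(x)>0$.
A subset of $X_h$ is \emph{feasible} if its size is at most $1$ and it has at most one contract of each doctor.

Each doctor has a \emph{list} of her acceptable contracts, best first.
A \emph{matching} is a set $X'$ of listed contracts, at most one per doctor, such that every $X'_h=X'\cap X_h$ is feasible.
A doctor \emph{passes} a listed contract if she strictly prefers it to her assignment; an unmatched doctor passes her whole list.
A contract is \emph{available} if it belongs to $X'$ or is passed.
When a doctor has only one contract with a hospital, we name the contract by the hospital.

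A matching $X'$ is \emph{$\alpha$-stable}, for $\alpha\ge1$, if $u(Y)\le\alpha\,u(X'_h)$ for every hospital $h$ and every feasible set $Y\subseteq X_h$ of available contracts.
A \emph{mechanism} for a market maps each profile of lists to a matching, and it is $\alpha$-stable if all its outputs are.
It is \emph{strategy-proof} if no doctor can improve her assignment by changing only her own list.
A mechanism may depend arbitrarily on the market, and our lower bounds make no computational assumptions.
We use strategy-proofness only through the following immediate consequence.
\begin{quote}
(SP) If a doctor passes a contract and then changes her list, she still does not receive that contract.
\end{quote}

A \emph{choice function} selects a subset $\Ch_h(A)\subseteq A$ from each $A\subseteq X_h$.
It is \emph{substitutable} if $A\subseteq B$ implies $\Ch_h(B)\cap A\subseteq\Ch_h(A)$, and \emph{size-monotone} if $A\subseteq B$ implies $|\Ch_h(A)|\le|\Ch_h(B)|$.
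It is \emph{$\alpha$-approximate} if, whenever $\Ch_h(A)$ has at most one contract per doctor, $\Ch_h(A)$ is feasible and $\alpha\,u(\Ch_h(A))\ge u(Y)$ for all feasible $Y\subseteq A$.
In the \emph{generalized deferred acceptance} (DA) mechanism, unmatched doctors propose down their lists, and each hospital keeps its choice from all proposals received so far.

\begin{proposition}[\citealp{KI18}, building on \citealp{HM05}]\label{prop:DA}
If every $\Ch_h$ is substitutable, size-monotone, and $\alpha$-approximate, then the generalized DA is strategy-proof and $\alpha$-stable.
\end{proposition}

\section{Negative Results for Small Wages}

This section removes the hypothesis $\smax>1/2$ from the nonexistence theorem of \citet{KI18}.
Their instance relies on auxiliary hospitals with room for only one doctor.
With smaller wages, an auxiliary hospital can answer one arrival by releasing several doctors.
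We control this by sending each released doctor back to the start of the chain, which keeps the total number of vacancies bounded.

\begin{theorem}\label{thm:exist}
For all $0<\smax<1$ and $1\le\alpha<\frac1{1-\smax}$, there are a market with maximum size $\smax$ and a profile that admit no $\alpha$-stable matching.
\end{theorem}

\begin{proof}
Let $k=\lfloor1/\smax\rfloor$ and $r=1-k\smax\le1-\smax$.
Since $(k-1)/k\le1-\smax$, we have $\alpha(k-1)<k$.
Fix $M>\alpha k/(k-\alpha(k-1))$ and a positive integer $R$ with $\beta:=1-\smax+1/R<1/\alpha$.
Let $N$ be a large integer, $m=RN^2+1$, and $l=\lfloor rN\rfloor+1$.

The hospitals are $h,g_1,\dots,g_m$.
There are $k$ \emph{large} doctors, $l$ \emph{seeds}, and $k$ \emph{residents} of each $g_i$, with the following lists:
\begin{align*}
\text{large doctor:}\quad& h,\\
\text{seed:}\quad& h,\ g_1,\dots,g_m,\\
\text{resident of }g_i\text{:}\quad& g_i,\ h,\ g_1,\dots,g_{i-1},g_{i+1},\dots,g_m.
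\end{align*}
At $h$, a large doctor has size and utility $\smax$.
Every other contract at $h$ is \emph{small}: its size is $1/N$, and its utility is $0$ for a seed and $i/N^3$ for a resident of $g_i$.
At $g_i$, all sizes are $\smax$.
The residents of $g_i$ have utility $1$ there, and the other doctors, called \emph{visitors}, have utility $M$.

Suppose that an $\alpha$-stable matching exists. It has two properties.
\begin{itemize}
\item[(i)] If a visitor passes $g_i$, then $g_i$ holds $k$ visitors.
Indeed, if it holds $j<k$ visitors, then $j+1$ are available, and $(j+1)M>\alpha(jM+k)$.
\item[(ii)] If $g_i$ holds no visitor, then it holds all its residents, because they are available and $k>\alpha(k-1)$.
\end{itemize}
Let $p$ be the largest index such that $g_p$ holds a visitor, or $0$ if there is none.
Put $\rho=p/N^2\le R+1$ and $W=\max\{k\smax+r\rho,\ \rho\}\ge\smax$.
A visitor at $g_p$ passes, as a visitor, all but at most one of $g_1,\dots,g_{p-1}$.
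By (i), these hospitals are full of visitors, so their residents are available to $h$.
By (ii), each $g_i$ with $i>p$ is full of its own residents.

We first bound what $h$ could obtain.
For each $c\in[0,1]$, there are available small contracts of total size at most $c$ and utility at least $c\rho-(R+3)/N$.
If $p\le N+1$, the empty set works.
Otherwise, the hospitals $g_{p-N-1},\dots,g_{p-1}$ supply at least $N$ available residents, each of utility at least $(\rho-2/N)/N$, and we take $\lfloor cN\rfloor$ of them.
Using $c=1$, or $c=r$ together with the large doctors, we find a feasible available set of utility at least $W-(R+3)/N$.

We next bound what $h$ holds.
Each small contract it holds has utility at most $\rho/N$.

\emph{Case 1: $h$ holds all $k$ large doctors.}
Then it holds at most $l-1$ small contracts, so one of the $km+l$ seeds and residents is unmatched.
By (i), $p\ge m-1$, that is, $\rho\ge R$.
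The utility of $h$ is at most $1+r\rho\le\beta\rho\le\beta W$.

\emph{Case 2: $h$ holds at most $k-1$ large doctors.}
All but at most two of the $g_i$ are full, so $h$ holds at most $l+2k$ small contracts.
Its utility is at most $(k-1)\smax+r\rho+(2k+1)(R+1)/N$.
If $\rho\ge1$, then $(k-1)\smax+r\rho\le(1-\smax)\rho\le(1-\smax)W$.
If $\rho<1$, then $W\le1$, and $(k-1)\smax+r\rho\le W-\smax\le(1-\smax)W$.

In both cases, $\alpha$-stability gives $W-(R+3)/N\le\alpha\beta W+\alpha(2k+1)(R+1)/N$.
This fails for large $N$, since $\alpha\beta<1$ and $W\ge\smax$.
\end{proof}

\section{Approximately Stable and Strategy-Proof Mechanisms}

This section first achieves the ratio $\gamma$ of \eqref{eq:gamma}.
It then shows that neither choice functions nor general mechanisms can do much better.

\subsection{A $\gamma$-Stable Mechanism}

We modify the transversal matroid of \citet{KI18} by lowering its rank and allowing a non-integer ratio.
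Note that $\gamma>1$.
Give each hospital $T=\lceil n/\gamma\rceil$ slots, numbered from $0$.
Slot $0$ accepts any contract, and slot $t\ge1$ accepts contracts of size at most $1/(t\gamma)$.
A set is \emph{independent} if its contracts can be put into distinct slots.
The function $\Ch_h$ scans its input in decreasing order of utility, with a fixed tie-breaking rule, and keeps each contract that preserves independence.

\begin{lemma}\label{lem:matroid}
This choice function is substitutable, size-monotone, and $\gamma$-approximate.
\end{lemma}

\begin{proof}
A contract is rejected exactly when it is spanned by the input contracts scanned before it, and $|\Ch_h(A)|$ is the rank of $A$.
These facts give the first two properties.
An independent set has size at most $\smax$ if $T=1$.
Otherwise its size is at most
\[
\smax+\frac1\gamma\sum_{t=1}^{T-1}\frac1t\le\smax+\frac{1+\ln(n/\gamma)}{\gamma}=1 .
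\]

Let $Y=\{y_1,\dots,y_q\}$ be feasible, in decreasing order of size.
Then $q\le n$ and $s(y_i)\le1/i$.
For integers $0\le t<q/\gamma$, the contracts $y_{\lfloor t\gamma\rfloor+1}$ are distinct, and the one with parameter $t$ fits slot $t$.
Thus every feasible set $Y$ has rank at least $|Y|/\gamma$.

Now let $Y\subseteq A$ be feasible and $\theta\ge0$.
The set $\Ch_h(A)$ contains a basis of $\{x\in A: u(x)>\theta\}$.
It therefore has at least $|\{y\in Y:u(y)>\theta\}|/\gamma$ contracts of utility above $\theta$.
Integration over $\theta$ yields $u(\Ch_h(A))\ge u(Y)/\gamma$.
\end{proof}

Proposition~\ref{prop:DA} now gives our upper bound.

\begin{theorem}\label{thm:upper}
In every market, the generalized DA with these choice functions is strategy-proof and $\gamma(n,\smax)$-stable, and it runs in polynomial time.
\end{theorem}

For $n\ge2$ and $\smax<1$, this ratio never exceeds the earlier ratio $\gamma_0=\lceil\frac{1+\ln(n-1)}{1-\smax}\rceil$, because $\gamma_0e^{(1-\smax)\gamma_0}\ge2e(n-1)\ge en$.

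\subsection{A Lower Bound for Choice Functions}

Fix $n\ge2$, $\smax\in(0,1]$, and $\alpha\ge1$.
We construct a hospital $h$ that serves in both of the next two theorems.
Let $Q=\lfloor n/2\rfloor$ and $w_k=k(k+1)/Q$, and let $J\ge0$ be the largest integer with $w_J\le\smax/\alpha$.
The contracts of $h$ belong to distinct doctors and form \emph{tiers} $1,\dots,J+1$.
Tier $1$ consists of $n_1=1$ contract of size $\smax$.
Tier $j\ge2$ consists of $n_j=\lfloor1/w_{J+2-j}\rfloor$ contracts of size $w_{J+2-j}$.
Each tier is feasible on its own.
Since $\sum_{k=1}^J1/w_k<Q$, the total number $N$ of contracts is at most $Q$.

A contract of tier $j$ has utility $\varepsilon^j$.
We choose $\varepsilon\in(0,1)$ so small that $\alpha c<a$ implies $\alpha(c+N\varepsilon)<a$ for all integers $0\le a,c\le N$.
This ensures the following.
\begin{quote}
(T) Let $0\le a\le n_j$. If $F\subseteq X_h$ has no contract of a tier before $j$ and $\alpha\,u(F)\ge a\varepsilon^j$, then $F$ has at least $\lceil a/\alpha\rceil$ contracts of tier $j$.
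\end{quote}
We write $F_{\le j}$ for the part of $F$ in tiers $1,\dots,j$.

\begin{lemma}\label{lem:count}
If some feasible $F\subseteq X_h$ satisfies
\begin{equation}\label{eq:prefix}
|F_{\le j}|\ge n_j/\alpha\qquad(j=1,\dots,J+1),
\end{equation}
then $\alpha e^{(1-\smax)\alpha}\ge\smax n/90$.
\end{lemma}

\begin{proof}
The set $F$ contains the contract of tier $1$.
For $1\le k\le J$, it contains at least $(1/w_k-1)/\alpha-1$ other contracts of size at least $w_k$.
Hence
\[
1-\smax\ \ge\ \sum_{k=1}^J(w_k-w_{k-1})\Bigl(\frac1{\alpha w_k}-\frac{\alpha+1}\alpha\Bigr)
=\frac1\alpha\Bigl(\sum_{k=1}^J\frac2{k+1}-(\alpha+1)w_J\Bigr).
\]
Here $(\alpha+1)w_J\le2$, and the last sum is at least $\ln((J+2)^2/4)$.
The choice of $J$ gives $(J+2)^2>\smax Q/\alpha\ge\smax n/(3\alpha)$.
Thus $(1-\smax)\alpha\ge\ln\frac{\smax n}{12e^2\alpha}$, and $12e^2<90$.
\end{proof}

\begin{theorem}\label{thm:choice}
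For every $\smax\in(0,1]$, if the hospital $h$ has a substitutable, size-monotone, $\alpha$-approximate choice function, then $\alpha e^{(1-\smax)\alpha}\ge\smax n/90$.
\end{theorem}

\begin{proof}
Let $F=\Ch_h(X_h)$, and let $G$ be the choice from the union of tiers $j,\dots,J+1$.
Size-monotonicity gives $|F|\ge|G|$, and substitutability gives $F\setminus F_{\le j}\subseteq G\setminus G_{\le j}$.
Therefore $|F_{\le j}|\ge|G_{\le j}|\ge n_j/\alpha$ by (T), and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{A Lower Bound for All Strategy-Proof Mechanisms}

We now assume $\smax>1/2$ and derive \eqref{eq:prefix} from strategy-proofness and $\alpha$-stability alone.
Doctors rejected by $h$ will move along a line of auxiliary hospitals.
If \eqref{eq:prefix} fails, the line overflows.
We then withdraw the applicants of $h$ one at a time, and show that each withdrawal moves the overflow back by at most two places.
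It persists until no doctor is left to cause it, which is absurd.

Call a hospital \emph{ranked} if its contracts have size $\smax$ and their utilities are distinct integer powers of $\alpha+1$.
Such a hospital holds at most one doctor, and in an $\alpha$-stable matching it satisfies the following.
\begin{quote}
(R) If a doctor passes a ranked hospital, then it holds a doctor whom it ranks higher.
\end{quote}

Number the contracts of $h$ by $1,\dots,N$ in tier order, and let $b_t$ be the doctor of contract $t$.
Put $N_j=n_1+\dots+n_j$ and $N_0=0$, so that tier $j$ has the index set $I_j=\{N_{j-1}+1,\dots,N_j\}$.
Let $f(a)=a-\lceil a/\alpha\rceil$.
Then $f(0)=f(1)=0$ and $f(a+1)-f(a)\in\{0,1\}$.
For $t\in I_j$, put $a_t=N_j-t+1$, and call $t$ \emph{open} if $a_t<n_j$ and $f(a_t+1)>f(a_t)$.
By telescoping, for every $t\in I_j$,
\begin{equation}\label{eq:open}
\text{$I_j$ has $f(n_j)$ open indices, and exactly $f(a_t)$ of them exceed $t$.}
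\end{equation}

For each $t=1,\dots,N$, add a doctor $d_t$ and two ranked hospitals $g_t$ and $z_t$.
We call $t$ the \emph{index} of $b_t$, $d_t$, $g_t$, and $z_t$.
This uses $2N\le n$ doctors; any further doctors have no contracts and are ignored.
Let $L_t$ be the sequence $g_t,z_t,g_{t-1},z_{t-1},\dots,g_1,z_1$, with $L_0$ empty.
The profile $P_0$ is
\begin{align*}
d_t:\quad& L_t,\\
b_t:\quad& g_t,\ \ h,\ \ (z_i\text{ for the open }i\in I_j\text{, in decreasing order}),\ \ L_{N_{j-1}}\qquad(t\in I_j).
\end{align*}
The contracts of the market are those that appear in these lists.
Hospital $g_t$ ranks $b_t$ last and $d_t$ next to last.
Hospital $z_t$ ranks $d_t$ last and, if $t\in I_j$ is open, ranks the doctors $b_i$ with $i\in I_j$ above all others.
The rankings are otherwise arbitrary.

\begin{lemma}\label{lem:key}
Every strategy-proof $\alpha$-stable mechanism for this market matches all the doctors $b_t$ and $d_t$ at $P_0$.
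The set $F$ that it assigns to $h$ at $P_0$ satisfies \eqref{eq:prefix}.
\end{lemma}

\begin{proof}
For $t=1,\dots,N$, obtain $P'_t$ from $P_{t-1}$ by letting $d_t$ list only $z_t$.
Obtain $P_t$ from $P'_t$ by letting $b_t$ list only $g_t$.

\medskip\noindent
\emph{Claim. Let $t\in I_j$. At $P_{t-1}$ and at $P'_t$, each $b_i$ with $i\in I_j$ and $i\ge t$ is assigned to $g_i$, to $h$, or to some $z_{i'}$ with $i'>t$.}

In these profiles, no contract of an earlier tier is listed at $h$.
Some number $a\le a_t$ of the contracts of tier $j$ are available, and they form a feasible set.
By (T), at most $f(a)\le f(a_t)$ doctors of tier $j$ pass $h$.
A doctor who violates the claim passes $h$ and, by \eqref{eq:open}, the $f(a_t)$ hospitals $z_{i'}$ with $i'\in I_j$ open and $i'>t$.
By (R), each of these hospitals holds another doctor $b_{i''}$ of tier $j$, who also passes $h$.
This makes $f(a_t)+1$ such doctors, a contradiction. The claim follows.

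\medskip
Consider the statements
\begin{quote}
$S_t$: at $P_t$, some doctor of index greater than $t$ is unmatched or is assigned to a ranked hospital of index at most $t$.
\end{quote}
We show that $S_{t-1}$ implies $S_t$.
Let $t\in I_j$, and let $v$ be a doctor who witnesses $S_{t-1}$.

By the claim, $v$ is either some $d_i$ with $i\ge t$ or some $b_i$ of a tier after $j$.
Her list therefore ends with $L_t$, and she passes both $g_t$ and $z_t$.
It follows that $d_t$ passes both hospitals at $P_{t-1}$.
This is clear if $v=d_t$.
Otherwise, both hospitals rank $v$ above $d_t$, so by (R) neither holds $d_t$, and they are her first two choices.

By (SP), $d_t$ still passes $z_t$ at $P'_t$, so $z_t$ holds another doctor $v'$.
Doctors of index less than $t$ do not list $z_t$, and the claim excludes the remaining $b_i$ of tier $j$.
Hence the list of $v'$ ends with $L_t$, and she passes $g_t$.
By (R), $g_t$ does not hold its last-ranked doctor $b_t$.
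Thus $b_t$ passes $g_t$ at $P'_t$.

By (SP) again, $b_t$ passes $g_t$ at $P_t$, so $g_t$ holds another doctor.
At $P_t$, every other doctor who lists $g_t$ has index greater than $t$.
This proves $S_t$.

Since $S_N$ is false, so is $S_0$, and everyone is matched at $P_0$.

Finally, fix $j$ and consider the matching at $P_0$.
No $b_t$ is at $g_t$, because $d_t$ lists $g_t$ first and is ranked higher there.
Take the $N_j-|F_{\le j}|$ doctors $b_t$ with $t\le N_j$ who are not at $h$, together with the $N_{j-1}$ doctors $d_t$ with $t\le N_{j-1}$.
They occupy distinct hospitals among those in $L_{N_{j-1}}$ and the $z_i$ with $i\in I_j$ open.
Hence
\[
N_j-|F_{\le j}|+N_{j-1}\le2N_{j-1}+f(n_j),
\]
which says that $|F_{\le j}|\ge n_j-f(n_j)=\lceil n_j/\alpha\rceil$.
\end{proof}

Lemmas~\ref{lem:count} and~\ref{lem:key} together yield our main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1/2<\smax\le1$.
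If every market with $n$ doctors and maximum size $\smax$ has a strategy-proof $\alpha$-stable mechanism, then
\[
\alpha\,e^{(1-\smax)\alpha}\ge n/180 .
\]
In particular, $\alpha\ge\gamma/500$, and $\alpha\ge\gamma-\frac7{1-\smax}$ if $\smax<1$.
This remains true if each doctor has at most one contract with each hospital.
\end{theorem}

\begin{proof}
The displayed inequality follows from the two lemmas.
Together with \eqref{eq:gamma}, it gives $(\gamma/\alpha)\,e^{(1-\smax)(\gamma-\alpha)}\le180e<500<e^7$.
If $\alpha<\gamma$, both factors on the left are at least $1$, and the two bounds follow.
\end{proof}

Randomization does not help.
Suppose that a mechanism returns a lottery over $\alpha$-stable matchings, and that truthful reporting stochastically dominates every misreport.
If a doctor passes $x$ with positive probability, she still does so after listing only $x$.
The proof of Lemma~\ref{lem:key} then applies with each $S_t$ read as ``with positive probability.''

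\subsection{Small Wages}

The hypothesis $\smax>1/2$ was used only to make each auxiliary hospital hold a single doctor.
If a market may contain ordinary hospitals with quota one, beside hospitals with budgets, then Lemma~\ref{lem:key} holds for every $\smax$, and $\gamma$ is again optimal up to an additive constant for fixed $\smax<1$.

When every hospital has room for two contracts, a mechanism may keep $b_t$ at $g_t$ beside a better doctor, and our argument breaks down.
For this case we prove the following weaker bound in the appendix.

\begin{theorem}\label{thm:two}
For all $0<\smax\le1/2$ and $1\le\alpha<2$, some market with maximum size $\smax$ has no strategy-proof $\alpha$-stable mechanism.
\end{theorem}

Thus the best strategy-proof ratio stays at least $2$ as $\smax\to0$, while the best unrestricted ratio tends to $1$.

\section{Proportional Utilities}

A market is \emph{proportional} if $u(x)=s(x)$ for all $x$.
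For such markets, \citet{KI18} give a strategy-proof $\frac1{1-\smax}$-stable mechanism.
We show that this ratio cannot be lowered by more than $1$, which is trivial for $\smax\le1/2$.
Long rankings cannot be enforced with proportional utilities, so the proof exploits the way the mechanism breaks a tie.

\begin{theorem}\label{thm:prop}
For all $1/2<\smax<1$ and $1\le\alpha<\frac{\smax}{1-\smax}$, some proportional market with maximum size $\smax$ has no strategy-proof $\alpha$-stable mechanism.
\end{theorem}

\begin{proof}
Choose $\lambda$ with $1-\smax<\lambda<\smax/\alpha$, and an integer $N$ with $l:=\lfloor(1-\smax)N\rfloor+2\le\lambda N$.
The hospitals are $h,g_1,\dots,g_N,y_1,y_2$.
The doctors are $a$, $b$, and $N+l$ \emph{helpers}, namely $r_1,\dots,r_N$ and $l$ seeds.
The helpers always report
\begin{align*}
\text{seed:}\quad&h,\ g_1,\dots,g_N,\ y_1,y_2,\\
r_i:\quad&g_i,\ h,\ g_{i+1},\dots,g_N,\ y_1,y_2 .
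\end{align*}
Both $a$ and $b$ have contracts with $h$, $y_1$, and $y_2$.
A helper has size $1/N$ at $h$.
The contract of $r_i$ with $g_i$ has size $\lambda$, as do the contracts of $a$ and $b$ with $y_1$ and $y_2$.
All other contracts have size $\smax$.

In the profiles below, each of $g_1,\dots,g_N,y_1,y_2$ has at most one listed contract of size $\lambda$.
Each therefore holds at most one contract.
By $\alpha$-stability, it holds one whenever one is available, and it holds one of size $\smax$ whenever such a contract is available.
In particular, every $g_i$ holds a helper, and exactly $l$ helpers are elsewhere.
So the helpers at $h$ have total size at most $\lambda$.
Say that a helper \emph{exits} if she is neither at $h$ nor at any $g_i$.
We establish two properties.

(i) \emph{If $h$ is available to $a$ or $b$, then it holds one of them, and both $y_1$ and $y_2$ hold helpers.}
The first part follows from $\smax>\alpha\lambda$.
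Then $h$ has room for at most $l-2$ helpers, so at least two exit.
Thus a helper is available at $y_1$, and one who is not held there is available at $y_2$.

(ii) \emph{If $h$ is available to neither $a$ nor $b$, then no helper exits.}
Suppose that some $r_j$ is at $g_j$.
Then no other helper is available at $g_j$.
If $j<N$, it follows that only $r_{j+1}$ is available at $g_{j+1}$, so she is held there.
By induction $r_N$ is at $g_N$, and no helper exits.
If instead no $r_j$ is at $g_j$, then all $N$ of them are available at $h$.
Their total utility is $1>\alpha\lambda$, which contradicts $\alpha$-stability.

Now take a strategy-proof $\alpha$-stable mechanism, and let both $a$ and $b$ list only $h$.
By (i), exactly one of them gets $h$; by symmetry, call her $a$.
We change one list at a time.
\begin{enumerate}
\item Let $b$ list $h,y_2$. By (SP), she does not get $h$. By (i), $a$ does.
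\item Let $a$ list $y_1,h$. She cannot pass $h$, by (SP) applied to the reverse change.
By (i), helpers occupy $y_1$ and $y_2$. So $a$ gets $h$, and $b$ is unmatched.
\item Let $b$ list only $y_2$. By (SP), she is unmatched, so $y_2$ holds a helper.
By (ii), $h$ is available to $a$, which means that $a$ passes $y_1$.
\item Let $a$ list only $y_1$. By (SP), she is unmatched, so $y_1$ holds a helper.
\end{enumerate}
Neither $a$ nor $b$ now lists $h$, so the last conclusion contradicts (ii).
\end{proof}

\section{Conclusion}

For $\smax>1/2$, we determined the best stability ratio of a strategy-proof mechanism up to an additive $7/(1-\smax)$, and so showed that the logarithmic loss is unavoidable.
We also settled the ratio without incentives for every $\smax<1$, and the proportional strategy-proof ratio up to an additive $1$.
The main remaining question concerns additive utilities with $\smax\le1/2$, where the strategy-proof ratio for large markets lies between $2$ and $\gamma$.
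By Theorem~\ref{thm:choice}, a sublogarithmic mechanism would have to go beyond substitutable, size-monotone choice functions.

\appendix
\section*{Omitted Proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $k=\lfloor1/\smax\rfloor$ and $B=\lceil1/\smax\rceil$.
Since $\alpha<2$, we can choose an integer $N\ge B$ so large that $R=\lceil\sqrt N\rceil$ and $T=\log_2N$ satisfy
\begin{equation}\label{eq:two}
2(R-T)/\alpha-(k+RB)/N>R .
\end{equation}
There are $n=RN+1$ doctors and hospitals $h_1,\dots,h_R,z_1,\dots,z_n$.
Each doctor has two contracts with each $h_i$: a \emph{small} one of size $1/N$ and utility $1$, and a \emph{large} one of size $1/B$ and utility $M$.
We take $M$ so large that $\alpha c<a$ implies $\alpha(cM+N)<aM$ for all integers $0\le a,c\le B$.
Each doctor also has a contract of size $\smax$ and utility $1$ with each $z_i$.

We use three kinds of lists.
A \emph{short} list consists of the small contracts with $h_1,\dots,h_R$, in this order.
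A \emph{long} list continues with the large contracts in the same order and ends with one $z_i$.
A \emph{parked} list consists of one $z_i$.
We describe doctors by the kind of list they report.
Suppose that a strategy-proof $\alpha$-stable mechanism exists.

\emph{Step 1. If a doctor passes all her large contracts, then the large contracts in the matching have total size at least $(R-T)/\alpha$.
The same holds for small contracts, provided that no large contract is available.}

Let $a_i$ and $c_i$ count the large contracts available and held at $h_i$, and let $a_{R+1}\ge1$ count the doctors who pass them all.
Then $a_i=c_i+a_{i+1}$, and $\alpha$-stability gives $c_i\ge\min\{a_i,B\}/\alpha$.
If $a_i\le B$, then $c_i\ge a_i/2$, and so $a_i\ge2a_{i+1}$.
This can happen for at most $\log_2B\le T$ indices.
At every other index, $c_i/B\ge1/\alpha$.
For small contracts, replace $B$ by $N$.

\emph{Step 2. If a doctor passes all her small contracts, then at least $(R-T)N/\alpha$ doctors are long or short.}

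While some long doctor passes all her small contracts, make her list short.
By (SP), she still passes them immediately after the change.
At the end, some doctor passes all her small contracts and no large contract is available.
Step~1 gives the bound, since the number of long or short doctors has not changed.

\emph{Step 3. Some profile exceeds the budgets.}

Say that a long doctor \emph{escapes} if she passes all her contracts with the $h_i$.
When all lists are long, someone escapes, because $n>RN$.
Among the profiles of long and parked lists in which someone escapes, choose one with the least number $m$ of long doctors.
By Step~2, $m\ge(R-T)N/\alpha$.

Fix $z\in\{z_1,\dots,z_n\}$ that no parked doctor lists.
While the list of some escaping doctor does not end with $z$, replace its last entry by $z$.
By (SP), she still escapes immediately after the change.
We reach a profile with $m$ long doctors in which someone escapes and every escaping doctor lists $z$.

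Suppose that one of these doctors passes $z$, and let her list only $z$.
By (SP), she is unmatched, so $z$ holds another doctor.
That doctor is long and escapes, which contradicts the minimality of $m$.
Hence all escaping doctors are at $z$, and there are at most $k$ of them.

At most $RB$ doctors hold large contracts, so at least $m-k-RB$ hold small ones.
By Step~1 and \eqref{eq:two}, the total size held by $h_1,\dots,h_R$ is at least
\[
(m-k-RB)/N+(R-T)/\alpha>R,
\]
which is impossible.
\end{proof}

\end{document}
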